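\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\newcommand{\forceP}{\mathbb{P}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\Code}{\operatorname{Code}}
\newcommand{\Col}{\operatorname{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of upper $\Sigma$-uniformization with $\Pi^1_3$-reduction or $\Pi^1_3$-uniformization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of two theorems of Hoffelner: $\Sigma^1_n$-uniformization for all $n\ge4$ can be forced over $L$ together with $\Pi^1_3$-reduction and a failure of $\Pi^1_3$-uniformization, and also together with $\Pi^1_3$-uniformization. Both universes come from one construction, a finite support iteration of $\sigma$-centered forcings. Both have a good $\Sigma^1_4$-wellorder of the reals, and in the first one even boldface $\boldsymbol\Pi^1_3$-uniformization fails.
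\end{abstract}

\section{Introduction}

Lusin's uniformization problem asks whether a point can be chosen from each nonempty section of a definable planar set without raising the complexity of the definition.

\begin{definition}
A pointclass $\Gamma$ has the \emph{uniformization property} if every $A\subseteq2^\omega\times2^\omega$ in $\Gamma$ contains the graph of a function which is defined on the projection of $A$ and belongs to $\Gamma$. It has the \emph{reduction property} if for all $B_0,B_1\in\Gamma$ there are disjoint $D_0\subseteq B_0$ and $D_1\subseteq B_1$ in $\Gamma$ with $D_0\cup D_1=B_0\cup B_1$.
\end{definition}

Thus reduction is uniformization for subsets of $2^\omega\times\{0,1\}$. Kondo proved uniformization for $\Pi^1_1$, and hence for $\Sigma^1_2$. Higher up the answer depends on the universe. Addison \cite{Addison} derived $\Sigma^1_n$-uniformization for all $n\ge2$ from the good wellorder of $L$, whereas projective determinacy gives uniformization for $\Pi^1_3,\Sigma^1_4,\Pi^1_5,\dots$ (see \cite{Moschovakis}). Here a wellorder $\le$ of the reals of type $\omega_1$ is a \emph{good $\Sigma^1_n$-wellorder} if the relation ``$s$ enumerates $\{y:y\le x\}$'' is $\Sigma^1_n$.

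Hoffelner showed that no large cardinals are needed at the third level. He forced $\Pi^1_3$-reduction without $\Pi^1_3$-uniformization in \cite{Reduction}, and $\Pi^1_3$-uniformization in \cite{Uniformization}; for higher levels see \cite{Global}. In \cite{Mixed} he combined each of the two results with $\Sigma^1_n$-uniformization for all $n\ge4$. We prove both main theorems of \cite{Mixed}, in the following stronger form.

\begin{theorem}\label{first}
There is a ccc generic extension of $L$ in which
\begin{enumerate}
\item $\Pi^1_3$-reduction holds,
\item some $\Pi^1_3$-set with countable sections has no $\Pi^1_3$-uniformization, not even one defined with a real parameter,
\item there is a good $\Sigma^1_4$-wellorder of the reals, and $\Sigma^1_n$-uniformization holds for all $n\ge4$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{second}
There is a ccc generic extension of $L$ in which $\Pi^1_3$-uniformization holds, there is a good $\Sigma^1_4$-wellorder of the reals, and $\Sigma^1_n$-uniformization holds for all $n\ge4$.
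\end{theorem}

In \cite{Mixed} the wellorders are $\Sigma^1_5$, and the failure of uniformization with parameters is left open. The level of our wellorders is optimal, as a $\Delta^1_3$-wellorder contradicts boldface $\boldsymbol\Pi^1_3$-reduction \cite[Theorem~2.1]{PiSide}.

The overall strategy is Hoffelner's. From \cite{Reduction,Uniformization,Mixed} we take the idea of defining a $\Pi^1_3$-graph as the set of tuples which are not coded, and of thinning out a product-closed class of extensions until a fixed point is reached. From \cite{Mixed} we take the idea of restarting this process after forbidding codes which involve a new real, and of repairing provisional codes in $\omega$ steps. No result of these papers is used. Three changes make the proof short.

\begin{itemize}
\item \emph{The coding.} A real is coded by one almost disjoint forcing \cite{JensenSolovay} which depends on that real alone. This replaces the Suslin trees, the Cohen subsets of $\omega_1$, the coding areas and David's trick. Unwanted codes are excluded by a $\Delta$-system argument with a strong Luzin set (see \cite{Todorcevic}). Controlled almost disjoint coding of this general kind goes back to \cite{JensenSolovay,Harrington}.
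\item \emph{The fixed point.} Each extension carries a family of submodels in which every real has a least submodel containing it, and all decisions about the real are made there. So we never have to prove that decisions are invariant under products, and ranks and keys disappear. One thinning-out serves both theorems.
\item \emph{The remaining tasks.} A single $\Pi^1_3$-set gives $\Sigma^1_n$-uniformization for all $n\ge4$ and is also the counterexample in Theorem~\ref{first}. This replaces the preparatory iteration and the separate constructions for the levels four and five. The sections of this set are $E_0$-classes, as in the counterexamples of Kanovei and Lyubetsky \cite{KL}.
\end{itemize}

Sections~2 and~3 contain the coding. Sections~4 and~5 introduce allowable extensions and thin them out. Section~6 defines the iteration, Section~7 proves Theorem~\ref{first}, and Section~8 proves Theorem~\ref{second}. We close with two questions.

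\section{Preliminaries}

Reals are elements of $2^\omega$, identified with subsets of $\omega$, and tuples of reals and integers are coded recursively by reals. We write $r=^*r'$ if $r$ and $r'$ differ in finitely many places. Throughout, $\omega_1$ means $\omega_1^L$ and $\kappa=\omega_2^L$.

Besides the basic theory of finite support iterations we use three classical facts, for which see \cite{Jech}. The first is due to Shoenfield, and the other two go back to Solovay \cite{Solovay}.
\begin{itemize}
\item $\Pi^1_2$-statements are absolute between inner models. Hence $\Sigma^1_3$-statements are upward absolute.
\item If $G_0\times G_1$ is generic over $N$ for a product forcing, then $N[G_0]\cap N[G_1]=N$.
\item If $\Omega$ is a $\Col(\omega,\kappa)$-generic extension of $L$, $z\in\Omega$ is a real and $\kappa$ is uncountable in $L[z]$, then $\Omega$ is a $\Col(\omega,\kappa)$-generic extension of $L[z]$.
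\end{itemize}

Let $\mathbb C_k$ consist of the $k$-tuples of functions from $2^{<m}$ to $2$, for some $m<\omega$, ordered by extension. This forcing adds $k$ mutually generic Cohen functions $2^{<\omega}\to2$.

\begin{lemma}\label{luzin}
In $L$ there are functions $c_\alpha:2^{<\omega}\to2$, $\alpha<\omega_1$, such that $C=\{c_\alpha:\alpha<\omega_1\}$ is $\Sigma^1_2$ and the following hold.
\begin{enumerate}
\item For every finite $F\subseteq\omega_1$ there are infinitely many $n$ such that all $c_\alpha$, $\alpha\in F$, vanish on the level $2^n$.
\item For every dense $D\subseteq\mathbb C_k$ in $L$ there is $\delta<\omega_1$ such that $(c_{\alpha_1},\dots,c_{\alpha_k})$ extends a member of $D$ whenever $\alpha_1,\dots,\alpha_k\ge\delta$ are distinct.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\gamma_\alpha>\alpha$ be least such that $L_{\gamma_\alpha}\models\ZFC^-$ and $(c_\beta:\beta<\alpha)\in L_{\gamma_\alpha}$. Let $c_\alpha$ be the $<_L$-least $\mathbb C_1$-generic function over $L_{\gamma_\alpha}$. This recursion is $\Sigma_1$ over $L_{\omega_1}$, so $C$ is $\Sigma^1_2$. By the product lemma, $(c_{\alpha_1},\dots,c_{\alpha_k})$ is $\mathbb C_k$-generic over $L_{\gamma_{\alpha_1}}$ for $\alpha_1<\dots<\alpha_k$. This gives (1), and it gives (2) for any $\delta$ with $D\in L_\delta$.
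\end{proof}

\section{Coding machinery}

\subsection{The coding forcings}

Let $\Psi(r,u)$ be the $\Pi^1_2$-formula
\[
r\text{ is infinite}\ \land\ \forall c\in C\ \bigl(\{n\in r:c(u\res n)=1\}\text{ is finite}\bigr).
\]
We say that $u$ is \emph{coded} if $\exists r\,\Psi(r,u)$. This is a $\Sigma^1_3$-property of $u$.

\begin{definition}
For a real $u$, the conditions of $\Code(u)$ are the pairs $(s,F)$ of a \emph{stem} $s\in2^{<\omega}$ and a finite set $F\subseteq\omega_1$. We let $(s',F')\le(s,F)$ if $s\subseteq s'$, $F\subseteq F'$, and $c_\alpha(u\res n)=0$ whenever $\alpha\in F$, $|s|\le n<|s'|$ and $s'(n)=1$.
\end{definition}

This forcing is $\sigma$-centered. By Lemma~\ref{luzin}(1), the union $r$ of the stems in a generic filter is a new infinite real, and clearly $\Psi(r,u)$ holds. The filter is recovered from $r$ as
\begin{equation}\label{filter}
G_r=\{(s,F):s\text{ is an initial segment of }r\text{, and }c_\alpha(u\res n)=0\text{ for }\alpha\in F,\ |s|\le n\in r\}.
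\end{equation}
Every $r'=^*r$ is generic as well, because flipping a fixed set of bits below $m$ is an automorphism of the dense set of conditions with stems of length at least $m$.

A \emph{coding forcing} is, up to forcing equivalence, a finite support iteration of countable length whose $j$-th factor is forced to be either trivial or $\Code(\dot u_j)$ restricted below some condition. In the second case we say that step $j$ \emph{codes} $u_j$. A \emph{coding extension} of a model is a generic extension by one of its coding forcings. The following properties are routine.

\begin{itemize}
\item[(C1)] Call a condition $p$ \emph{determined} if for each $j$ in its finite domain, $p\res j$ either forces the $j$-th factor to be trivial, or forces it to be nontrivial and $p(j)$ is the check name of a pair $(s,F)$. By induction on the length, these conditions are dense. So coding forcings are ccc and have dense subsets of size at most $\aleph_1$. By \eqref{filter}, every coding extension of $L$ has the form $L[z]$ for a real $z$.
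\item[(C2)] Restrictions below a condition, tails, and finite support iterations of countable length of coding forcings are coding forcings. For the last assertion, bound the lengths of the blocks using the ccc and pad with trivial factors.
\item[(C3)] A coding forcing of a model is also a coding forcing of any outer model with the same $\omega_1$, and it codes the same reals there. Indeed, $\Code(u)$ depends only on $u$, and the old conditions are dense in the iteration as computed in the outer model.
\end{itemize}

\begin{lemma}\label{exact}
Let $N$ be a coding extension of $L$ and let $N[G]$ be a coding extension of $N$. A real is coded in $N[G]$ if and only if it is coded in $N$ or some step of the iteration codes it. No real is coded in $L$.
\end{lemma}

\begin{proof}
By (C2) it suffices to show that the reals coded in a coding extension of $L$ are exactly the $u_j$. Each $u_j$ is coded, as $\Psi$ is absolute. For the converse we work in $L$. Suppose that $p$ forces $\Psi(\dot r,\dot v)$, and forces $\dot v\ne\dot u_j$ for all nontrivial steps $j$. For $\alpha<\omega_1$ choose a determined $p_\alpha\le p$ and $n_\alpha<\omega$ with
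\begin{equation}\label{promise}
p_\alpha\Vdash\forall n\ge n_\alpha\ \bigl(n\in\dot r\to c_\alpha(\dot v\res n)=0\bigr).
\end{equation}
For all $\alpha$ in an uncountable set $I$, the $p_\alpha$ have the same domain and the same set $e$ of nontrivial coordinates, $n_\alpha=n^*$, and $p_\alpha(j)=(s_j,F^\alpha_j)$ for $j\in e$, with $s_j$ independent of $\alpha$. Put $E_\alpha=\{\alpha\}\cup\bigcup_{j\in e}F_j^\alpha$. Shrinking $I$, we may assume that the $E_\alpha$ form a $\Delta$-system with root $\Delta$, that $\alpha\notin\Delta$, and that $k=|E_\alpha\setminus\Delta|$ and the sets $F^\alpha_j\cap\Delta$ do not depend on $\alpha\in I$. Let $\vec c_\alpha$ list the functions $c_\beta$, $\beta\in E_\alpha\setminus\Delta$, beginning with $c_\alpha$. Fix $\alpha_0\in I$.

Consider any $\sigma\in\mathbb C_k$ with domain $2^{<m}$, where $m\ge n^*$ and $m\ge|s_j|$ for $j\in e$. Strengthen $p_{\alpha_0}$ by padding each $s_j$ with zeros up to length $m$. Since $\dot r$ is forced to be infinite and $e$ is finite, there are a still stronger determined condition $q$, some $n\ge m$ and $t\in2^n$ such that
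\[
q\Vdash n\in\dot r\ \land\ \dot v\res n=t\ \land\ \forall j\in e\ (\dot u_j\res n\ne t).
\]
Choose $\ell>n$ above the lengths of the stems of $q$. Extend $\sigma$ to $\tau\in\mathbb C_k$ with domain $2^{<\ell}$ by giving the first function the value $1$ at $t$, and letting all other new values be $0$.

The conditions $\tau$ obtained in this way are dense in $\mathbb C_k$. By Lemma~\ref{luzin}(2), there is $\alpha\in I$ such that $\vec c_\alpha$ extends one of them. Take the corresponding $m,q,n,t$, and let $q^+\le q$ result from adding $F^\alpha_j$ to the second component of $q(j)$ for each $j\in e$.

We claim that $q^+\le p_\alpha$. Let $j\in e$ and $\beta\in F^\alpha_j$, and suppose that the stem of $q(j)$ has a $1$ at $i\ge|s_j|$. Then $m\le i<\ell$. We need that $q^+\res j$ forces $c_\beta(\dot u_j\res i)=0$. If $\beta\in\Delta$, this holds as $q\le p_{\alpha_0}$. If $\beta\notin\Delta$, then $c_\beta$ vanishes on the levels in $[m,\ell)$ except possibly at $t$. But $q\res j$ forces $\dot u_j\res n\neq t$, since $q$ does and $\dot u_j$ is a name for the iteration below $j$. This proves the claim.

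Now $q^+$ forces $n\in\dot r$ and $c_\alpha(\dot v\res n)=c_\alpha(t)=1$, which contradicts \eqref{promise}.
\end{proof}

\subsection{The ambient universe}

From now on we work in a $\Col(\omega,\kappa)$-generic extension $\Omega$ of $L$. It contains generic filters, through any condition, for all forcings and over all models used below. The word ``countable'' always refers to the coding extension at hand. When a coding extension of $L$ has to be a set, we identify it with its set of reals.

If $N$ is a coding extension of $L$, then $\Omega$ is a $\Col(\omega,\kappa)$-generic extension of $N$. So by homogeneity, for $a\in N$ and any formula $\psi$,
\begin{equation}\label{hom}
\Omega\models\psi(a)\iff N\models\text{``}\Col(\omega,\kappa)\text{ forces }\psi(a)\text{''}.
\end{equation}

\begin{lemma}\label{transfer}
Let $N$ be a coding extension of $L$ and $N'$ a coding extension of $N$. Suppose that $a\in N$, $b\in N'$ and $\Omega\models\psi(a,b,N')$. Then there are a coding forcing $\forceP\in N$ and a name $\dot b\in N$ such that $\Omega\models\psi(a,\dot b^G,N[G])$ for every $\forceP$-generic $G$ over $N$.
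\end{lemma}

\begin{proof}
By \eqref{hom}, the assumption is a statement in $N'$. Restrict the forcing which produces $N'$ below a condition forcing this statement.
\end{proof}

By \eqref{hom} again, the conclusion of the lemma can be expressed in $N$. So to define a finite support iteration, it is enough to show at each stage that the current model has \emph{some} coding extension in $\Omega$ with the desired property, provided that the parameters of this property lie in the current model. The lemma and the maximal principle then supply a name for the next factor. All iterations below are defined in this way.

\section{Allowable extensions}

Let $Y$ be either $\{0,1\}$, viewed as a set of two constant reals, or $2^\omega$. Fix a $\Pi^1_3$-formula $A(x,y)$, where $y$ ranges over $Y$. Our goal is to uniformize $A$. The first choice of $Y$ will give Theorem~\ref{first} and the second Theorem~\ref{second}.

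\subsection{Worlds}

\begin{definition}
A \emph{world} $W$ is a family of coding extensions of $L$ with a largest member $|W|$, together with a wellorder of $Y\cap N$ for each member $N$, such that the following hold for all members $N$.
\begin{itemize}
\item[(W1)] $N$ is a coding extension of every member contained in $N$. The family $W\res N$ of these members, with their wellorders, belongs to $N$.
\item[(W2)] For every real $x\in N$ there is a least member of $W$ containing $x$.
\item[(W3)] Every real coded in $N$ belongs to a member which is properly contained in $N$.
\end{itemize}
If $Y=\{0,1\}$, all the wellorders are taken to be $0<1$.
\end{definition}

A statement \emph{holds in} $W$ if it holds in $|W|$. Each $K=W\res N$ is again a world, and we write $K\le W$. We say that $W$ is \emph{over} $M$ if $M\le W$ and all members of $W$ are comparable with $|M|$ under inclusion. This relation is transitive. If $W$ is over $M$ and $x\in|W|$ is a real, then there is a least $K$ with $M\le K\le W$ and $x\in|K|$. We call it the \emph{home} $K_x$ of $x$. For fixed $M$, it does not change when $W$ is enlarged.

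We build worlds by three operations. Each of them adjoins a new largest model, with an arbitrary wellorder from that model, unless the model is a member already. Each of them turns worlds over $M$ into worlds over $M$.

\emph{Successors.} If $u\in|W|$ and $r$ is $\Code(u)$-generic over $|W|$, then $W[r]$ results from adjoining $|W|[r]$ to $W$.

\emph{Limits.} Suppose that a finite support iteration of coding forcings, of countable limit length, produces an increasing sequence of worlds $W_\eta$, where $|W_\eta|$ is the $\eta$-th intermediate model. Their \emph{limit} results from adjoining the extension by the whole iteration to $\bigcup_\eta W_\eta$.

In both cases we get a world: (W1) follows from (C2), (W2) is clear, and (W3) follows from Lemma~\ref{exact}. That lemma also shows that every real coded in a limit is coded in some $W_\eta$. The third operation is \emph{amalgamation}.

\begin{lemma}\label{amalgam}
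Let $K\le W$ and $K\le J$ be worlds. Suppose that $a\in|K|$, $b\in|J|$ and $\Omega\models\psi(a,J,b)$. Then there are worlds $J'\ge K$ and $W'\ge W,J'$, and some $b'\in|J'|$, such that
\begin{enumerate}
\item $\Omega\models\psi(a,J',b')$ and $|W|\cap|J'|=|K|$,
\item every real coded in $W'$ is coded in $W$ or in $J'$, and every member of $W'$ other than $|W'|$ is a member of $W$ or of $J'$.
\end{enumerate}
\end{lemma}

We say that $W'$ arises from $W$ by \emph{adding a copy $(J',b')$ of $(J,b)$ over $K$}.

\begin{proof}
By Lemma~\ref{transfer}, there is a coding forcing $\forceP\in|K|$ for which every generic $G$ yields a world $J'\ge K$ with $|J'|=|K|[G]$, and some $b'\in|J'|$ with $\psi(a,J',b')$. Choose $G$ generic over $|W|$. Then $|W|$ and $|J'|$ are mutually generic over $|K|$, which gives (1). By (C3), $|W|[G]$ is a coding extension of both. Let $W'$ result from adjoining it to $W\cup J'$. Lemma~\ref{exact} gives (2).

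If a member of one of $W,J'$ is contained in a member of the other, then it is contained in $|K|$ and so belongs to $K$. Hence $W'\res|W|=W$ and $W'\res|J'|=J'$, and (W1) holds. A real in $|W|\cap|J'|=|K|$ has the same least member in $W$ and in $J'$, namely the one in $K$. This gives (W2), and (W3) follows from (2).
\end{proof}

\subsection{Rules}

We call a real $\la0,x,y\ra$ with $y\in Y$ a \emph{pair}, and a real $\la1,z,r\ra$ a \emph{marker}. Fix a recursive real $u_*$ which is neither.

\begin{definition}
A \emph{rule over} a world $M$ consists of a set $H\in|M|$ of markers and, for each world $W$ over $M$, a partial function $f_W$ from the reals of $|W|$ to $Y\cap|W|$. The elements of $H$ and the pairs $\la0,x,f_W(x)\ra$ are \emph{reserved in} $W$. A world $W$ is \emph{allowable} if it is over $M$ and no real reserved in $W$ is coded in $W$. We require:
\begin{itemize}
\item[(R1)] The map $W\mapsto f_W$ is definable in $\Omega$ from a parameter in $|M|$. If $M\le K\le W$, then $f_K$ is the restriction of $f_W$ to $|K|$.
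\item[(R2)] If $W$ is allowable and $x\in\dom f_W$, then $A(x,f_W(x))$ holds in $W$.
\item[(R3)] $M$ is allowable. If a pair $\la0,x,y\ra$ is coded in $M$, then $A(x,y)$ fails in $M$ or $x\in\dom f_M$.
\end{itemize}
For $K$ over $M$, a $\Pi^1_3$-statement with parameters in $|K|$ is \emph{safe at} $K$ if it holds in every allowable $W\ge K$.
\end{definition}

A rule over $M^*$ \emph{extends} a rule over $M$ if $M^*$ is over $M$ and, in every world over $M^*$, it reserves all reals which the old rule reserves. Then every world which is allowable for the new rule is allowable for the old one.

\begin{lemma}\label{allow}
Fix a rule over $M$, and let $W$ be allowable and $M\le K\le W$.
\begin{enumerate}
\item $K$ is allowable. If $u\in|W|$ is not reserved in $W$ and $r$ is $\Code(u)$-generic over $|W|$, then $W[r]$ is allowable.
\item Limits of allowable worlds are allowable. Adding an allowable copy over $K$ to $W$ gives an allowable world.
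\item If $\varphi$ is not safe at $K$, then we can add to $W$ an allowable copy over $K$ in which $\varphi$ fails. Then $\varphi$ fails in all larger worlds.
\end{enumerate}
\end{lemma}

\begin{proof}
By (R1), whether a real is reserved does not depend on the subworld in which we ask, as long as that subworld is over $M$ and contains the real. With upward absoluteness and Lemma~\ref{exact} this gives (1). It also gives (2), because there every coded real is already coded in an allowable subworld. For (3), apply Lemma~\ref{amalgam} to an allowable $J\ge K$ in which $\varphi$ fails. This property of $J$ has its parameters in $|K|$ by (R1).
\end{proof}

\section{Thinning out}

\subsection{Informal discussion}

In the end every real will be either reserved or coded, and not both. The reserved pairs will then form the $\Pi^1_3$-graph of a function. The danger is that we code all pairs $\la0,x,y\ra$ although the section of $A$ at $x$ stays nonempty. To prevent this, we reserve $\la0,x,y\ra$ as soon as $A(x,y)$ is safe at the home of $x$. Then fewer worlds are allowable, so more statements are safe, and we repeat until nothing changes. After that, each coded pair can be justified, either by making $A(x,y)$ false or by providing a value for $x$. This restores (R3) over a larger world, where we may reserve new markers and start again.

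\subsection{The fixed point}

A rule is \emph{closed} if $x\in\dom f_W$ whenever $W$ is over $M$, $x\in|W|$, and $A(x,y)$ is safe at $K_x$ for some $y\in Y\cap|K_x|$.

\begin{lemma}\label{fix}
Every rule over $M$ extends to a closed rule over $M$ with the same markers, which is uniformly definable from the given rule. We call it the \emph{closure}.
\end{lemma}

\begin{proof}
We define increasing functions $f^\alpha_W$, beginning with $f^0_W=f_W$ and taking unions at limits. Suppose that $x\in|W|$ is not in $\dom f^\alpha_W$, and that for some $y\in Y\cap|K_x|$ the statement $A(x,y)$ is safe at $K_x$ for the $\alpha$-th rule. Then let $f^{\alpha+1}_W(x)$ be the least such $y$ in the wellorder attached to $|K_x|$.

We check inductively that these are rules. Limit steps are immediate, so consider a successor step. The new value at $x$ depends only on $x$ and $K_x$, and it lies in $|K_x|$. This gives (R1). A world which is allowable for the new rule is allowable for the $\alpha$-th rule, so safety gives (R2). For (R3), let $x\in|M|$ receive a new value $y$. Then $K_x=M$, so $A(x,y)$ holds in $M$. As $x\notin\dom f^\alpha_M$, (R3) for the $\alpha$-th rule shows that $\la0,x,y\ra$ is not coded in $M$. So $M$ remains allowable, and the second half of (R3) clearly persists.

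The worlds form a set, so the sequence is eventually constant. Its final value is closed.
\end{proof}

\subsection{The restart}

\begin{lemma}\label{restart}
Fix a closed rule over $M$ and an allowable world $W_0$. Then there are a world $M^*\ge W_0$ over $M$ and a function $d\in|M^*|$ such that the functions $f_W\cup d$, for $W$ over $M^*$, and the old markers form a rule over $M^*$.
\end{lemma}

\begin{proof}
By an iteration of length $\omega$ we build allowable worlds $W_0\le W_1\le\cdots$ and finite functions $\emptyset=d_0\subseteq d_1\subseteq\cdots$ with $d_n\in|W_n|$. Call the pairs $\la0,x,d_n(x)\ra$ \emph{selected}. We maintain the following.
\begin{itemize}
\item[(a)] If $x\in\dom d_n$, then $x\notin\dom f_{W_n}$ and $A(x,d_n(x))$ is safe at $W_n$.
\item[(b)] If $v$ is coded in $W_n$, then $|K_v|$ contains no selected pair.
\end{itemize}
By Lemma~\ref{exact}, only countably many reals are coded in each $W_n$. So we can treat at most one coded pair at each step, in such a way that every pair coded in some $W_n$ is eventually treated.

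Suppose that step $n$ treats $\la0,x,y\ra$, and let $K$ be the home of this pair. If $x\in\dom f_{W_n}\cup\dom d_n$, we do nothing. Otherwise there are two cases.

\emph{Case 1: $A(x,y)$ is not safe at $K$.} Put $B=K$. Using Lemma~\ref{allow}(3), form $W_{n+1}$ by adding an allowable copy $J'$ over $B$ in which $A(x,y)$ fails. Let $d_{n+1}=d_n$.

\emph{Case 2: $A(x,y)$ is safe at $K$.} Put $B=K_x\le K$. Then $B\ne K$, since the rule is closed and $x\notin\dom f_{W_n}$. Form $W_{n+1}$ by adding a copy $(J',y')$ of $(K,y)$ over $B$ which retains the following properties: $J'\ne B$ is allowable, $y'\in Y$, $J'$ is the home of $\la0,x,y'\ra$, and $A(x,y')$ is safe at $J'$. Let $d_{n+1}=d_n\cup\{(x,y')\}$.

In both cases $W_{n+1}$ is allowable and (a) holds. For (b), recall that $|W_n|\cap|J'|=|B|\subseteq|K|$, and that every real coded in $W_{n+1}$ is coded in $W_n$ or in $J'$. A previously selected pair lies in $|W_n|$, but by (b) not in $|K|$. So it is not in $|J'|$, and it satisfies (b) again. The pair selected in Case~2 is not in $|B|$, hence not in $|W_n|$, hence not in the home of a real coded in $W_n$. If $v$ is coded in $J'$, then $K_v$ is a proper subworld of $J'$, by (W3) and because $J'\ne M$. So $|K_v|$ does not contain the new pair, whose home is $J'$. This proves (b).

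Let $M^*$ be the limit of the $W_n$ and $d=\bigcup_nd_n$. By (a) and (R1), each $f_W\cup d$ is a function, and the new rule satisfies (R1) and (R2). Every real belongs to its own home, so by (b) no selected pair is coded in $M^*$. Thus $M^*$ is allowable for the new rule. Every pair coded in $M^*$ has been treated, which gives the rest of (R3).
\end{proof}

If $Y=\{0,1\}$, then always $K=K_x$ and Case~2 does not occur. So (W3) and the functions $d_n$ are needed only for Theorem~\ref{second}.

\section{The iteration}

We define in $L$ a finite support iteration of coding forcings of length $\omega_1$. If $G$ is generic, it produces worlds $M_\xi$ with $|M_\xi|=L[G_\xi]$ and rules $R_\xi$ over $M_\xi$, each extending the earlier ones.

The iteration is ccc and has a dense subset of size $\aleph_1$. So the usual bookkeeping provides reals $t_\xi\in L[G_\xi]$, $\xi<\omega_1$, which list all reals of $L[G]$. Let $z_\xi\in L[G_\xi]$ be a real which codes the sequence $(t_\eta:\eta\le\xi)$ along a countable wellorder of type $\xi+1$. The $z_\xi$ are pairwise distinct.

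We begin with $M_0=\{L\}$ and the rule $R_0$ which reserves nothing. Stage $\xi$ has four steps.

\begin{enumerate}
\item Add a $\Code(u_*)$-generic real $r_\xi$, and let $M'_\xi=M_\xi[r_\xi]$. Restrict $R_\xi$ to the worlds over $M'_\xi$, and add the markers
\[
\la1,z_\xi,r\ra\qquad(r=^*r_\xi).
\]
This is a rule over $M'_\xi$: by Lemma~\ref{exact} no real other than $u_*$ has become coded, and the new markers are not in $|M_\xi|$, so they are not coded. Let $R'_\xi$ be its closure. The next three steps refer to $R'_\xi$.
\item If $t_\xi$ is not reserved in $M'_\xi$, force with $\Code(t_\xi)$.
\item Go through the countably many statements $\varphi(t_\xi,z_\xi,r)$, where $\varphi$ is a $\Pi^1_3$-formula and $r=^*r_\xi$. Make each one false if it is not safe at $M'_\xi$, using Lemma~\ref{allow}(3), and pass to the limit.
\item The resulting world is allowable by Lemma~\ref{allow}. Apply Lemma~\ref{restart} to it to obtain $M_{\xi+1}$ and $R_{\xi+1}$.
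\end{enumerate}

At a limit stage $\lambda$, let $M_\lambda$ be the limit of the $M_\xi$, $\xi<\lambda$. In a world over $M_\lambda$, let $R_\lambda$ reserve the reals which some earlier $R_\xi$ reserves. This rule is defined by recursion from the sequence of the worlds, markers and functions $d$ chosen so far, and this sequence belongs to $L[G_\lambda]$. So (R1) holds, and (R2) is inherited. By Lemma~\ref{allow}(2), $M_\lambda$ is allowable for each earlier rule, and hence for $R_\lambda$. A pair coded in $M_\lambda$ is coded in some $M_\xi$, so the rest of (R3) follows from (R3) for $R_\xi$ and upward absoluteness.

\section{Discussion of the universe}

Let $V=L[G]$. Every real of $V$ belongs to some $|M_\xi|$. By Shoenfield's theorem, a $\Pi^1_3$-statement therefore holds in $V$ if and only if it holds in $M_\zeta$ for all large $\zeta$. For $\zeta>\xi$ the world $M_\zeta$ is allowable for $R'_\xi$. Hence
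\begin{equation}\label{safe}
\text{every statement which is safe at $M'_\xi$ for $R'_\xi$ holds in $V$.}
\end{equation}

\begin{lemma}\label{dichotomy}
A real $u\in V$ is not coded in $V$ if and only if, for some $\xi$, $R_\xi$ reserves $u$ in $M_\xi$.
\end{lemma}

\begin{proof}
If $u$ is reserved at some stage, then it is reserved at all later stages, so it is coded in no $M_\zeta$. If it is never reserved, then it is coded in step~2 of a stage $\xi$ with $t_\xi=u$.
\end{proof}

\subsection{Uniformization of $A$}

\begin{lemma}\label{unif}
In $V$, the $\Pi^1_3$-set $f=\{(x,y)\in2^\omega\times Y:\la0,x,y\ra\text{ is not coded}\}$ uniformizes $A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{dichotomy}, $f$ is the increasing union of the functions $f_{M_\xi}$ given by the rules $R_\xi$. So it is a function. If $f(x)=y$, then by (R2) and (R3), $A(x,y)$ holds in $M_\zeta$ for all large $\zeta$, and hence in $V$. Suppose that $x\notin\dom f$, and let $y\in Y$. Then $\la0,x,y\ra$ is coded in some $M_\xi$. By (R3), $A(x,y)$ fails in $M_\xi$, and hence in $V$.
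\end{proof}

\subsection{Upper $\Sigma$-uniformization}

In $V$, consider the $\Pi^1_3$-set $Z=\{(z,r):\la1,z,r\ra\text{ is not coded}\}$. By Lemma~\ref{dichotomy},
\[
Z=\{(z_\xi,r):\xi<\omega_1,\ r=^*r_\xi\}.
\]

\begin{lemma}\label{upper}
In $V$ there is a good $\Sigma^1_4$-wellorder of the reals, and $\Sigma^1_n$-uniformization holds for all $n\ge4$.
\end{lemma}

\begin{proof}
The projection $S=\{z_\xi:\xi<\omega_1\}$ of $Z$ is $\Sigma^1_4$. Order the reals by their first occurrence in $(t_\xi:\xi<\omega_1)$. Then $s$ enumerates $\{y:y\le x\}$ if and only if it enumerates the entries of some $z\in S$ in which $x$ occurs as the last entry and nowhere else. This is $\Sigma^1_4$.

Uniformization follows by Addison's argument. Consider a relation $\exists w\,\theta(x,y,w)$ with $\theta\in\Pi^1_{n-1}$. Put $g(x)=y$ if there are $z\in S$ and $w$ such that the last entry of $z$ is $\la y,w\ra$, $\theta(x,y,w)$ holds, and $\theta(x,y',w')$ fails for every earlier entry $\la y',w'\ra$ of $z$. The last clause quantifies only over integers. So $g$ is $\Sigma^1_n$, and it uniformizes the relation.
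\end{proof}

\subsection{The failure of $\Pi^1_3$-uniformization}

\begin{lemma}\label{fail}
Let $Y=\{0,1\}$. Then in $V$ there is no real $p$ such that a $\Pi^1_3(p)$-set uniformizes $Z$.
\end{lemma}

\begin{proof}
Suppose that $\varphi(p,\cdot,\cdot)$ defines a uniformization of $Z$, where $\varphi$ is $\Pi^1_3$. Choose $\xi$ with $t_\xi=p$. There is exactly one $r=^*r_\xi$ such that $\varphi(p,z_\xi,r)$ holds in $V$. This statement was not made false in step~3, so it is safe at $M'_\xi$ for $R'_\xi$.

Every $r'=^*r_\xi$ is $\Code(u_*)$-generic over $|M_\xi|$. If we carry out step~1 with $r'$ in place of $r_\xi$, we get the same model and the same markers. The wellorder of $Y$ is fixed, so we also get the same world $M'_\xi$ and the same rule $R'_\xi$. Consider the assertion
\begin{center}
``$\varphi(p,z_\xi,r)$ is safe at $M_\xi[r]$ for the rule which step~1 produces from $r$''.
\end{center}
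It is true in $\Omega$, and its parameters other than $r$ lie in $|M_\xi|$. By \eqref{hom}, it is forced over $|M_\xi|$ by some $(s,F)\in G_r$. Obtain $r'$ by removing from $r$ one element $n\ge|s|$. By \eqref{filter}, $(s,F)\in G_{r'}$. So $\varphi(p,z_\xi,r')$ is also safe at $M'_\xi$ for $R'_\xi$. By \eqref{safe} it holds in $V$, contrary to the uniqueness of $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{first}]
Let $(B_k:k<\omega)$ be the standard enumeration of the $\Pi^1_3$-sets of reals. Carry out the construction with $Y=\{0,1\}$ and
\[
A(\la k_0,k_1,x\ra,i)\iff x\in B_{k_i}.
\]
For $f$ as in Lemma~\ref{unif}, the $\Pi^1_3$-sets $D_i=\{x:f(\la k_0,k_1,x\ra)=i\}$, $i<2$, reduce $B_{k_0}$ and $B_{k_1}$. This proves (1). Lemmas~\ref{fail} and~\ref{upper} give (2) and (3).
\end{proof}

\section{The second main theorem}

\begin{proof}[Proof of Theorem~\ref{second}]
Let $(A_k:k<\omega)$ be the standard enumeration of the $\Pi^1_3$-subsets of the plane. Carry out the construction with $Y=2^\omega$ and
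\[
A(\la k,x\ra,y)\iff(x,y)\in A_k.
\]
By Lemma~\ref{unif}, the function $x\mapsto f(\la k,x\ra)$ has a $\Pi^1_3$-graph and uniformizes $A_k$. Lemma~\ref{upper} gives the rest.
\end{proof}

There is no conflict with the proof of Lemma~\ref{fail}. For $Y=2^\omega$, the world $M'_\xi$ carries a wellorder of the reals of $|M'_\xi|$, which breaks the symmetry between the finite modifications of $r_\xi$.

\section{Open questions}

Under determinacy, $\Pi^1_3$-uniformization comes from scales, which our construction does not attempt to produce.

\begin{question}
Can the method be adapted to force the scale property for $\Pi^1_3$ over $L$?
\end{question}

Hoffelner \cite{Global} forces $\Pi^1_n$-uniformization over $L$ for each fixed $n\ge3$. Our argument relies on the upward absoluteness of $\Sigma^1_3$-statements.

\begin{question}
Is there a comparably short proof for $n\ge4$, and can it be combined with $\Sigma^1_m$-uniformization for all $m>n$?
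\end{question}

\end{document}
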